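# A short proof of the Einstein relation for random walks in balanced random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo proved that the steady state of a perturbed random walk in a balanced, uniformly elliptic i.i.d. environment converges to the unperturbed steady state, provided the perturbation satisfies a Kalikow-type condition. The Einstein relation follows from this. We give a short proof of the convergence, valid in every dimension and for every bounded i.i.d. perturbation.

The main observation is that on a box of radius $R$, the environment seen from the walker has density at most $e^{CR}$, whereas atypical boxes have probability at most $e^{-cR^d}$. No regeneration times, Harnack inequality or invariance principle are used.

## 1. Introduction

Einstein's 1905 study of Brownian motion [4] predicts that a particle pushed by a small force $\lambda\ell$ acquires a velocity $v_\lambda$ satisfying
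$$\lim_{\lambda\to0}\frac{v_\lambda}{\lambda}=D\ell, \tag{ER}$$
where $D$ is the diffusivity of the unforced particle. Lebowitz and Rost [13] established a version of (ER) on the time scale $\lambda^{-2}$. Gantert, Mathieu and Piatnitski [6] proved it for reversible diffusions in random environment. See [5] for random conductances and [2] for a recent quantitative result.

Guo [7] proved (ER) for random walks in balanced random environment, which in general are not reversible. He deduced it from the continuity of the steady state at $\lambda=0$, which is Theorem 1 of [7] and occupies most of that paper. Our purpose is to reprove this theorem by an elementary argument, which also removes its ballisticity assumption. (Theorem 2 of [7] concerns environments that are ballistic before they are perturbed. It is a separate result, plays no part in (ER), and is not reproved here.)

The model is that of [7]. Throughout, $e$ ranges over the $2d$ unit vectors of $\mathbb Z^d$, and $o$ is the origin. Fix $\kappa\in(0,\frac1{2d}]$. Let $\Omega$ be the set of pairs $\zeta=(\omega,\xi)$ such that, for all $x\in\mathbb Z^d$ and all $e$,
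$$\omega(x,e)=\omega(x,-e)\ge\kappa,\qquad \sum_e\omega(x,e)=1,\qquad |\xi(x,e)|\le1,\qquad\sum_e\xi(x,e)=0 .$$
Thus $\omega$ is *balanced*. The space $\Omega$ is compact and metrizable in the product topology. We equip it with a law $\mathcal P$ under which the variables $\zeta_x=(\omega(x,\cdot),\xi(x,\cdot))$ are i.i.d. The perturbed environment is
$$\omega^\lambda=\omega+\lambda\xi,\qquad \lambda\in[0,\kappa/2).$$

For nearest-neighbor transition probabilities $p$, let $P_p^x$ be the law of the walk $(X_n)$ started at $x$ that jumps from $y$ to $y+e$ with probability $p(y,e)$. We drop the superscript when $x=o$. The annealed law is $\mathbb P_\lambda=\mathcal P\otimes P_{\omega^\lambda}$. The corresponding expectations are $E^x_p$ and $\mathbb E_\lambda$. We write $\theta^x$ for the spatial shifts and $d(\xi)=\sum_e\xi(o,e)e$ for the local drift of $\xi$.

The Kalikow-type assumption of [7] is that, for some unit vector $\ell$,
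$$\inf_f\ E_{\mathcal P}\Big[\frac{d(\xi)\cdot\ell}{\sum_e\omega(o,e)f(e)}\Big]\Big/E_{\mathcal P}\Big[\frac1{\sum_e\omega(o,e)f(e)}\Big]>0, \tag{K}$$
where the infimum is over nonzero functions $f$ with values in $[0,1]$.

### 1.1. Results

The environment seen from the walker, $\bar\zeta_n=\theta^{X_n}\zeta$, is a Markov chain on $\Omega$ with kernel
$$\Pi_\lambda f(\zeta)=\sum_e\omega^\lambda(o,e)f(\theta^e\zeta).$$
The kernel $\Pi_0$ has exactly one invariant probability measure $\mathcal Q\ll\mathcal P$. Existence is due to Lawler [12], and the standard proof of uniqueness is recalled in the Appendix.

For $\delta\in[\frac12,1)$, define a probability measure on $\Omega$ by
$$\mathcal Q_{\lambda,\delta}f=(1-\delta)\sum_{n\ge0}\delta^n\,\mathbb E_\lambda f(\bar\zeta_n).$$
Let $\mathcal Q_\lambda$ be any weak limit point of $\mathcal Q_{\lambda,\delta}$ as $\delta\to1$. Under (K), and for small $\lambda>0$, the law of $\bar\zeta_n$ itself converges (see Section 5). In that case $\mathcal Q_\lambda$ is this limit, which is the steady state considered in [7].

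**Theorem 1.** *For every $d\ge1$, we have $\mathcal Q_{\lambda,\delta}\Rightarrow\mathcal Q$ as $(\lambda,\delta)\to(0,1)$. In particular,*
$$\mathcal Q_\lambda\Rightarrow\mathcal Q\qquad\text{as }\lambda\to0 .$$

Theorem 1 of [7] is the second assertion under the additional hypothesis (K). Dropping (K) settles the balanced case of Question 4 in [7].

**Corollary 2.** *If $v_\lambda=\lim_n\mathbb E_\lambda X_n/n$ exists for all small $\lambda>0$, then*
$$\lim_{\lambda\to0}\frac{v_\lambda}\lambda=\mathcal Q\big(d(\xi)\big).$$
*Under* (K), *the limit $v_\lambda$ exists for small $\lambda>0$, and $X_n/n\to v_\lambda$ holds $\mathbb P_\lambda$-almost surely.*

The diffusion matrix of the unperturbed walk is the diagonal matrix $D$ with entries $D_{ii}=\mathcal Q(2\omega(o,e_i))$; see [12].

**Proposition 3 (Einstein relation).** *Suppose that $\xi(x,e)=\omega(x,e)\,e\cdot\ell$ for a unit vector $\ell$. Then for small $\lambda>0$ the walk has an almost sure velocity $v_\lambda$, and* (ER) *holds.*

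Let $B_R=\{-R,\dots,R\}^d$ for integers $R\ge1$, and let $\mathcal F_R=\sigma(\zeta_x:x\in B_R)$. We obtain Theorem 1 from the next two statements.

**Theorem 4.** *There is a constant $C_1=C_1(d,\kappa)$ such that, for all $\lambda,\delta,R$ and all $A\in\mathcal F_R$,*
$$\mathcal Q_{\lambda,\delta}(A)\le\big(1+\eta_\lambda e^{C_1R}\big)\mathcal P(A),$$
*where $\eta_\lambda=1$ if $d\ge2$ and $\eta_\lambda=2\lambda$ if $d=1$.*

**Theorem 5.** *Let $d\ge2$ and let $\mu$ be a $\Pi_0$-invariant probability measure. Suppose that for some $K<\infty$,*
$$\mu(A)\le e^{KR}\,\mathcal P(A)\qquad\text{for all }R\ge1\text{ and }A\in\mathcal F_R. \tag{1}$$
*Then $\mu=\mathcal Q$.*

The proof in [7] treats times of order $\lambda^{-2}$ by a change of measure and an invariance principle. It then reaches infinite times through a regeneration structure, which is built with a Harnack inequality and requires moment bounds uniform in $\lambda$. We avoid both steps. Theorem 4 is crude, but it is uniform in the time horizon. It therefore lets us pass to the limit first and work only with the unperturbed walk.

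Our tools have the following sources. Decoupling a Green function from the local environment is Kalikow's idea [9]. Sabot [14, Lemma 1] compared discounted Green functions after a change at one site. The closest work is that of Campos and Ramírez [3], who used the discounted measures and a comparison at several sites to expand the steady state around a homogeneous environment. Their comparison constant is exponential in the number of sites changed. We need, and prove, a constant exponential in the diameter.

Deducing absolute continuity from the discrete maximum principle is Lawler's method [12]; see also [1, 8]. Weighing an ellipticity cost $e^{CR}$ against a superexponentially small probability is familiar from Sznitman's trap estimates [15]. What we add is the use of this comparison to identify limits of steady states.

Sections 2 and 3 prove Theorems 4 and 5, and Section 4 combines them. Section 5 deals with the speed, and Section 6 lists two questions. The Appendix proves the two classical facts that we use.

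## 2. Proof of Theorem 4

Fix $\delta\in[\frac12,1)$ and write
$$G_p(y,z)=\sum_{n\ge0}\delta^nP_p^y(X_n=z).$$
As an operator on bounded functions, $G_p=(I-\delta p)^{-1}$.

**Lemma 6.** *Let $p,q\ge\kappa/2$ be nearest-neighbor transition probabilities that agree at all sites outside $x+B_R$. Then, with $C_1=C_1(d,\kappa)$,*
$$G_q(o,x)\le\big(1+\|p-q\|_\infty e^{C_1R}\big)\,G_p(o,x).$$

*Proof.* Put $a=\kappa/4$ and
$$g(z)=G_p(o,z),\qquad u(z)=G_q(z,x),\qquad w(z)=u(x)-u(z).$$
Since $g(z+e)\ge\delta p(z,e)g(z)\ge a\,g(z)$, following a shortest path from $z$ to $x$ gives
$$g(z)\le a^{-|z-x|_1}g(x). \tag{2}$$

The strong Markov property at the first visit to $x$ shows that $w\ge0$. Also $u=1_{\{x\}}+\delta qu\le1_{\{x\}}+qu$, so that
$$a\,w(z+e)\le (qw)(z)\le w(z)+1_{\{x\}}(z).$$
Since $w(x)=0$, following a shortest path from $x$ to $z$ gives
$$0\le w(z)\le a^{-|z-x|_1}. \tag{3}$$

We now use the resolvent identity $G_q-G_p=\delta\,G_p(q-p)G_q$. The rows of $q-p$ sum to zero, so $(q-p)u=(p-q)w$. Therefore
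$$G_q(o,x)-G_p(o,x)=\delta\sum_{z\in x+B_R}\sum_e g(z)\,(p-q)(z,e)\,w(z+e).$$
By (2) and (3), the right side is at most
$$2d\,(2R+1)^d\,a^{-2dR-1}\,\|p-q\|_\infty\,g(x).$$
This proves the lemma. ∎

*Proof of Theorem 4.* By definition,
$$\mathcal Q_{\lambda,\delta}(A)=(1-\delta)\sum_xE\big[G_{\omega^\lambda}(o,x)\,1_A(\theta^x\zeta)\big]. \tag{4}$$
Fix $x$, and obtain $\tilde\zeta$ from $\zeta$ by independently resampling the sites of $x+B_R$. Then $\tilde\zeta$ has law $\mathcal P$ and is independent of $1_A(\theta^x\zeta)$. Moreover $\|\omega^\lambda-\tilde\omega^\lambda\|_\infty\le\eta_\lambda$, because in dimension one the only balanced environment is $\omega\equiv\frac12$. By Lemma 6,
$$\begin{aligned}
E\big[G_{\omega^\lambda}(o,x)1_A(\theta^x\zeta)\big]
&\le(1+\eta_\lambda e^{C_1R})\,E\big[G_{\tilde\omega^\lambda}(o,x)1_A(\theta^x\zeta)\big]\\
&=(1+\eta_\lambda e^{C_1R})\,\mathcal P(A)\,E\big[G_{\omega^\lambda}(o,x)\big].
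\end{aligned}$$
Insert this in (4) and use $(1-\delta)\sum_xG_{\omega^\lambda}(o,x)=1$. ∎

## 3. Proof of Theorem 5

Let $T_R=\inf\{k\ge0:X_k\notin B_R\}$. We use the following case of the discrete Alexandrov maximum principle [11, 12]. Its proof is in the Appendix.

**Lemma 7.** *For every $(\omega,\xi)\in\Omega$ and every $V\subset B_R$,*
$$E_\omega\sum_{k<T_R}1_V(X_k)\le\frac d\kappa\,R\,|V|^{1/d}.$$

*Proof of Theorem 5.* Fix $N\ge1$, an event $A\in\mathcal F_N$, and $\varepsilon>0$ with $\mathcal P(A)<\varepsilon^{2d}$. Set
$$V_R(\zeta)=\{x\in B_R:\theta^x\zeta\in A\},\qquad H_R=\big\{|V_R|\le\varepsilon^{2d}|B_R|\big\}\in\mathcal F_{R+N}.$$

*Step 1: $\mu(H_R^c)\to0$.* For $R\ge N$, split $B_R$ into its $(2N+1)^d$ residue classes modulo $2N+1$. Each class has at least $\lfloor\frac{2R+1}{2N+1}\rfloor^d$ points. Within a class, the events $\{\theta^x\zeta\in A\}$ are independent under $\mathcal P$, each of probability $\mathcal P(A)$. On $H_R^c$, the proportion of these events that occur exceeds $\varepsilon^{2d}$ in some class. Hoeffding's inequality thus gives
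$$\mathcal P(H_R^c)\le(2N+1)^de^{-cR^d},$$
with $c>0$ independent of $R$. By (1), and because $d\ge2$,
$$\mu(H_R^c)\le(2N+1)^d\,e^{K(R+N)-cR^d}\longrightarrow0\qquad\text{as }R\to\infty.$$

*Step 2: $\mu\ll\mathcal P$.* Let $n=\lceil\varepsilon R^2\rceil$. Since $\omega$ is balanced, $|X_k|^2-k$ is a $P_\omega$-martingale. Doob's inequality then gives $P_\omega(T_R\le n)\le n/R^2$. For $\zeta\in H_R$, Lemma 7 yields
$$\begin{aligned}
\frac1n\sum_{k<n}\Pi_0^k1_A(\zeta)
&\le\frac1nE_\omega\sum_{k<T_R}1_{V_R}(X_k)+P_\omega(T_R\le n)\\
&\le\frac d\kappa\cdot\frac{R\,\varepsilon^2(2R+1)}{\varepsilon R^2}+\varepsilon+\frac1{R^2}.
\end{aligned}$$
The left side is at most $1$ everywhere, and by invariance its $\mu$-integral is $\mu(A)$. Integrating, letting $R\to\infty$ and using Step 1, we get $\mu(A)\le(1+2d/\kappa)\varepsilon$. Hence
$$\mu(A)\le(1+2d/\kappa)\,\mathcal P(A)^{1/(2d)}. \tag{5}$$

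The Borel sets satisfying (5) form a monotone class containing the algebra $\bigcup_N\mathcal F_N$. So (5) holds for all Borel sets, and $\mu\ll\mathcal P$. Since $\mu$ is invariant, $\mu=\mathcal Q$. ∎

## 4. Proof of Theorem 1

By compactness, it suffices to show that any weak limit $\mu$ of $\mathcal Q_{\lambda,\delta}$, along a sequence $(\lambda,\delta)\to(0,1)$, equals $\mathcal Q$.

For continuous $f$, the Markov property gives $\mathcal Q_{\lambda,\delta}f=(1-\delta)\mathcal Pf+\delta\,\mathcal Q_{\lambda,\delta}(\Pi_\lambda f)$. Therefore
$$\big|\mathcal Q_{\lambda,\delta}(f-\Pi_0f)\big|\le\big(2(1-\delta)+2d\lambda\big)\|f\|_\infty .$$
As $\Pi_0f$ is continuous, $\mu$ is $\Pi_0$-invariant.

Theorem 4 is an inequality between two finite measures on the compact space of configurations in $B_R$. Such inequalities can be tested on nonnegative continuous functions, so they survive weak limits.

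If $d\ge2$, it follows that $\mu$ satisfies (1) with $K=C_1+1$, and Theorem 5 gives $\mu=\mathcal Q$. If $d=1$, then $\eta_\lambda\to0$, so $\mu\le\mathcal P$ on every $\mathcal F_R$. Thus $\mu=\mathcal P$, and since $\mu$ is invariant we again have $\mu=\mathcal Q$.

This proves the first assertion. The second follows because, for continuous $f$,
$$|\mathcal Q_\lambda f-\mathcal Qf|\le\limsup_{\delta\to1}|\mathcal Q_{\lambda,\delta}f-\mathcal Qf|,$$
and the right side tends to $0$ as $\lambda\to0$. ∎

## 5. The speed and the Einstein relation

Condition (K) serves only to guarantee that the long-time limits exist. As in [7], this rests on the following known result.

> Let $p$ be an i.i.d. uniformly elliptic environment, and suppose that (K) holds with both $\omega$ and $\xi$ replaced by $p$. Then $p$ satisfies Kalikow's condition [9]. Consequently $X_n/n$ converges almost surely to a deterministic vector, and the annealed law of the environment seen from the walker converges weakly [16, Theorems 2.3 and 3.1].

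To apply it, normalize $\max f=1$ in (K), which does not change the ratio. The sums $\sum_e\omega(o,e)f(e)$ and $\sum_e\omega^\lambda(o,e)f(e)$ then lie in $[\kappa/2,1]$ and differ by at most $2d\lambda$. So for small $\lambda$, (K) remains true with $\omega^\lambda$ in the denominators. Since $d(\omega^\lambda)=\lambda d(\xi)$, the quoted result applies to $p=\omega^\lambda$ for all small $\lambda>0$.

*Proof of Corollary 2.* The last assertion follows from the preceding paragraph and bounded convergence. For the first, note that $\mathbb E_\lambda[X_{n+1}-X_n]=\lambda\,\mathbb E_\lambda\, d(\theta^{X_n}\xi)$. Summation by parts gives
$$\lambda\,\mathcal Q_{\lambda,\delta}\big(d(\xi)\big)=(1-\delta)^2\sum_{n\ge0}\delta^n\,\mathbb E_\lambda X_{n+1}\longrightarrow v_\lambda\qquad\text{as }\delta\to1 .$$
Thus $v_\lambda/\lambda=\mathcal Q_\lambda(d(\xi))$. The function $d(\xi)$ is continuous on $\Omega$, so Theorem 1 applies. ∎

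*Proof of Proposition 3.* Here $d(\xi)=\sum_i2\omega(o,e_i)\ell_ie_i$. Hence $d(\xi)\cdot\ell\ge2\kappa$, which implies (K). Also $\mathcal Q(d(\xi))=D\ell$. Now apply Corollary 2. ∎

## 6. Questions

1. At what rate does $\mathcal Q_\lambda f$ converge to $\mathcal Qf$ for a local function $f$? The compactness argument above gives none.
2. Does Theorem 1 extend to balanced environments that are elliptic but not uniformly so? Lemmas 6 and 7 both use the constant $\kappa$.

## Appendix: Two classical facts

*Proof of Lemma 7.* We follow the argument of [11]. Let
$$u(x)=E^x_\omega\sum_{k<T_R}1_V(X_k),\qquad l_i(x)=2u(x)-u(x+e_i)-u(x-e_i).$$
The function $u$ is finite and vanishes off $B_R$. Since $\omega$ is balanced,
$$\sum_{i=1}^d\omega(x,e_i)\,l_i(x)=1_V(x),\qquad x\in B_R. \tag{6}$$

We may assume $u(o)>0$. Put $r=u(o)/(d(R+1))$ and take $s\in(-r,r)^d$. The function $y\mapsto u(y)-s\cdot y$ is smaller than $u(o)$ on $B_{R+1}\setminus B_R$. Its maximum over $B_{R+1}$ is therefore attained at some $x\in B_R$. Comparing $x$ with its neighbors, we find
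$$s\in I_x:=\prod_{i=1}^d\big[u(x+e_i)-u(x),\ u(x)-u(x-e_i)\big].$$
So the boxes $I_x$, $x\in B_R$, cover $(-r,r)^d$.

If $I_x$ is nonempty, its side lengths $l_i(x)$ are all nonnegative, and by (6) each is at most $1_V(x)/\kappa$. Comparing volumes gives $(2r)^d\le\kappa^{-d}|V|$. Hence
$$u(o)\le\frac{d(R+1)}{2\kappa}|V|^{1/d}\le\frac d\kappa R\,|V|^{1/d}.\qquad∎$$

*Uniqueness of $\mathcal Q$* (see [1, 10]). The adjoint of $\Pi_0$ with respect to $\mathcal P$ is
$$\Pi_0^*h=\sum_e\big(\omega(o,e)h\big)\circ\theta^{-e}.$$
It preserves positivity and integrals. Let $\varphi,\psi$ be invariant probability densities and put $h=(\varphi-\psi)_+$. Then $\Pi_0^*h\ge h$, and both sides have the same integral. Hence $h=\Pi_0^*h\ge\kappa\,h\circ\theta^e$ almost surely, for every $e$.

The event $\{h>0\}$ is thus shift invariant up to null sets, so it has probability $0$ or $1$. The value $1$ is impossible because $\mathcal P\varphi=\mathcal P\psi$. Therefore $\varphi\le\psi$ almost surely, and so $\varphi=\psi$. ∎
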